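# Optimally localized ambiguity functions for the continuous wavelet transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the energy that a continuous wavelet transform can place on a hyperbolic disc, when both the window and the signal are arbitrary. The bound is an explicit integral of the power spectrum of the window. For every radius, it is attained exactly by matched Klauder wavelets. As consequences we obtain a sharp lower bound on the blurring of sparse signals, and a sharp uncertainty principle for the reproducing kernel with explicit minimizers. The proof rests on a Schrödinger operator that commutes with the concentration problem, and on a non-oscillation lemma for a third order differential equation.

## 1 Introduction

We describe analytic signals by their Fourier transforms, so the signal space is $\mathcal H=L^2(0,\infty)$. Phase space is the affine group $G=\mathbb R\times(0,\infty)$, with product $(b,a)(b',a')=(b+ab',aa')$ and left Haar measure $d\mu=db\,da/(2\pi a^2)$. The wavelet transform of a signal $s$ with window $f$ is
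$$V_f[s](b,a)=\langle s,\pi(b,a)f\rangle,\qquad \pi(b,a)f(\omega)=\sqrt a\,e^{-ib\omega}f(a\omega).$$
Plancherel's theorem gives
$$\int_G|V_f[s]|^2d\mu=C_f\|s\|^2,\qquad C_f=\int_0^\infty|f(\omega)|^2\,\frac{d\omega}{\omega},\tag{1}$$
and $f$ is called admissible if $C_f<\infty$.

The ambiguity function $V_f[f]$ is, up to normalization, the reproducing kernel of the transform. Each atom of a sparse signal appears in phase space as a translate of it. Levie and Sochen [10] therefore asked for windows whose ambiguity function is as localized as possible.

We answer this question for localization measured by the energy on a disc. If $B\subset G$ is a hyperbolic disc of measure $m$, we prove that all $f,s\in\mathcal H$ satisfy
$$\int_B|V_f[s]|^2d\mu\le\|s\|^2\int_0^\infty|f(\omega)|^2\,\frac{1-e^{-m\omega}}{\omega}\,d\omega .\tag{2}$$
Equality holds only for suitably placed copies of a single Klauder wavelet $\omega^\lambda e^{-\omega}$. In particular, the optimal windows do not depend on the radius.

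Section 2 states the theorem and reduces it to a problem in one variable. Section 3 solves that problem. Section 4 gives the consequences for sparsity and lists what is left open.

### 1.1 Motivation and earlier work

In [10], the decay of $V_f[f]$ is estimated from variances of $f$ through Chebyshev's inequality. A variance of $V_f[f]$ itself is studied in [9]. Both functionals have minimizers [7], but these works do not identify them in closed form. Klauder wavelets [8] arise in an older approach, as the equality cases of the uncertainty inequality for the generators of $\pi$ [4]. That approach is criticized in [10] for not measuring localization. Inequality (2) shows that its windows are nevertheless exact optimizers of localization in phase space.

Sharp results are known when the window is fixed to be a Cauchy wavelet, the case of real $\lambda$. Daubechies and Paul [5] diagonalized the localization operators of discs. Ramos and Tilli [14] proved that discs are the best sets of a given measure, and Kulikov [11] treated convex functionals. These proofs use the holomorphy of the transform, which a general window does not provide. Abreu and Speckbacher [1] point out the lack of methods for sharp inequalities with a general wavelet.

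The closest result is for the short time Fourier transform (STFT). Answering a question of Gröchenig and Neuhauser, Nicola [13] proved that Gaussians maximize the energy of the ambiguity function on centered balls. He writes the squared ambiguity function as a Wigner function, and applies the theorem of Flandrin [6] and Lieb and Ostrover [12] on Wigner integrals over balls. We borrow the idea of passing to a Wigner function. However, that argument depends on the rotations of the time-frequency plane, and hyperbolic rotations do not act on wavelet transforms with a general window. Our main task is to replace them.

### 1.2 Heuristic derivation of the method

This subsection is only a guide to the proof. The quantity $|V_f[s]|^2$ can be read as a quadratic form in $s(\omega_1)f(\omega_2)$. This form conserves the product $\omega_1\omega_2$, so we put $\omega_{1,2}=\frac\kappa2e^{\pm x}$ and fix $\kappa$.

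Klauder wavelets are the eigenfunctions of $\omega\partial_\omega+\omega$. The difference of the two copies of this operator, acting on $\omega_1$ and on $\omega_2$, is $\partial_x+\kappa\sinh x$. This suggests measuring the distance from a matched Klauder pair by the observable
$$H=(\partial_x+\kappa\sinh x)^*(\partial_x+\kappa\sinh x)=-\partial_x^2+\kappa^2\sinh^2x-\kappa\cosh x .\tag{3}$$
Its potential is of the type introduced by Razavy [15]. We show that $H$ commutes with a differentiated form of the concentration problem, in the spirit of Slepian and Pollak [16]. The eigenvalues of that problem then solve a differential equation in the radius, from which we can bound them.

## 2 The localization framework on discs

### 2.1 Definition of the framework

Let $\rho(g)$ be the distance from $g$ to the identity in the metric $(db^2+da^2)/a^2$. Put
$$\tau(b,a)=\sinh^2\frac\rho2=\frac{b^2+(a-1)^2}{4a},\qquad B_T=\{\tau\le T\}.$$
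In the coordinates $a=e^{-2u}$, $b=2e^{-u}\gamma$ we have
$$\tau=\sinh^2u+\gamma^2,\qquad d\mu=\tfrac2\pi e^u\,du\,d\gamma,\qquad \mu(B_T)=2T.\tag{4}$$

**Definition 1.** A *disc* is a set $g_1B_Tg_2$ with $g_1,g_2\in G$ and $T>0$. The *Klauder wavelets* are $k_\lambda(\omega)=\omega^\lambda e^{-\omega}$, for $\lambda\in\mathbb C$ with $\operatorname{Re}\lambda>-\frac12$. The *spectral profile* of a window $f$ is
$$L_f(t)=\int_0^\infty|f(\omega)|^2e^{-t\omega}d\omega .$$

The discs are exactly the balls of the left invariant Riemannian metrics on $G$. Allowing the factor $g_2$ makes the problem depend only on the orbit of the window, as required in [10]. The right hand side of (2) equals $\|s\|^2\int_0^mL_f$.

**Theorem 2.** *Let $B=g_1B_Tg_2$ and $m=\mu(B)$. For all $f,s\in\mathcal H$,*
$$\int_B|V_f[s]|^2d\mu\le\|s\|^2\int_0^mL_f(t)\,dt.\tag{5}$$
*For nonzero $f$ and $s$, equality holds if and only if $\pi(g_1)^{-1}s$ and $\pi(g_2)f$ are multiples of the same Klauder wavelet.*

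The "if" part is a calculation. For $f=s=k_\lambda/\|k_\lambda\|$ and $\alpha=2\operatorname{Re}\lambda+1$,
$$|V_f[f]|^2=(1+\tau)^{-\alpha},\qquad L_f(t)=(1+t/2)^{-\alpha},\tag{6}$$
so (4) gives equality on every $B_T$.

It suffices to prove the theorem for $B=B_T$. Indeed,
$$V_f[s](g_1gg_2)=V_{\pi(g_2)f}[\pi(g_1)^{-1}s](g).$$
Right translation by $g_2=(b_2,a_2)$ multiplies $\mu$ by $1/a_2$, and $L_{\pi(g_2)f}(t)=L_f(t/a_2)$. Hence both sides of (5) change by the same factor.

### 2.2 Reduction to an inequality between norms

Denote by $\mathcal M_T[F]$ the mean of $F$ over the circle $(\sinh u,\gamma)=\sqrt T(\cos\phi,\sin\phi)$, with respect to $d\phi/2\pi$. For $s,f,\omega f\in\mathcal H$ and $V=V_f[s]$, define
$$S_T(f,s)=\int_{B_T}a\operatorname{Im}(\overline V\,\partial_bV)\,d\mu+\mathcal M_T\big[|V|^2\big].$$
We will prove that $S_T(f,s)\le\|f\|^2\|s\|^2$. The next lemma converts this into (5).

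**Lemma 3.** *Let $f,s\in\mathcal H$ and $R=1+T$. For $c>1$ put $f_c(\omega)=c^{-1/2}e^{-(1-1/c)\omega}f(\omega/c)$. Then $\|f_c\|^2=L_f(2c-2)$, and*
$$\int_{B_T}|V_f[s]|^2d\mu=2\int_1^RS_{R/c-1}(f_c,s)\,dc.\tag{7}$$

*Proof.* The norm identity is a change of variable. Let
$$U_c(b,a)=V_{f_c}[s](b,ca)=\sqrt a\int_0^\infty s(\omega)\overline{f(a\omega)}\,e^{ib\omega-(c-1)a\omega}d\omega .$$
For $c>1$ we have $\partial_cU_c=ia\,\partial_bU_c$, so
$$\partial_c|U_c|^2=-2a\operatorname{Im}(\overline{U_c}\,\partial_bU_c).$$
This derivative is continuous in $(c,b,a)$. Put
$$\Theta_c=\frac{(1+ca)^2+b^2}{4a}=c\big(1+\tau(b,ca)\big),\qquad I(c)=\int_{\{\Theta_c\le R\}}|U_c|^2d\mu .$$
The function $I$ is continuous on $[1,R]$. The value $I(1)$ is the left hand side of (7), and $I(R)=0$.

For $1<c<R$, differentiate $I$ using $\partial_c\Theta_c=(1+ca)/2$. Then substitute $ca\mapsto a$. With $V=V_{f_c}[s]$ and $T_c=R/c-1$, the result is
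$$I'(c)=-2\int_{B_{T_c}}a\operatorname{Im}(\overline V\partial_bV)\,d\mu-\int\delta(\tau-T_c)\,\frac{1+a}2\,|V|^2d\mu .$$
By (4), $\frac{1+a}2d\mu=\frac2\pi\,d(\sinh u)\,d\gamma$, so the last integral equals $2\mathcal M_{T_c}[|V|^2]$. Thus $I'(c)=-2S_{T_c}(f_c,s)$. ∎

### 2.3 Reduction to one variable

For $\kappa>0$, $j\in\{0,1\}$ and functions $\psi,\chi$ on $\mathbb R$, define
$$W^j[\psi,\chi](u,\gamma)=\int_{\mathbb R}(\cosh v)^j\,e^{2i\kappa\gamma\sinh v}\,\psi(u+v)\overline{\chi(u-v)}\,dv .$$
These are Wigner functions of the kind used in Unterberger's calculus [17]. Consider the Hermitian form
$$q_T(\psi,\chi)=\frac\kappa\pi\iint_{B_T}W^1[\psi,\chi]\,du\,d\gamma+\mathcal M_T\big[W^0[\psi,\chi]\big].\tag{8}$$
Since $\cosh v=\frac12e^u(e^{-(u+v)}+e^{-(u-v)})$, the form $q_T$ is continuous in the norm $\|\psi\|_*=\|(1+e^{-x})\psi\|_{L^2(\mathbb R)}$.

**Lemma 4.** *Let $s,f,\omega f\in\mathcal H$, and put $\psi_\kappa(x)=s(\frac\kappa2e^x)f(\frac\kappa2e^{-x})$. Then $\|\psi_\kappa\|_*<\infty$ for almost every $\kappa$, and*
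$$\|f\|^2\|s\|^2-S_T(f,s)=\int_0^\infty\Big(\|\psi_\kappa\|^2-q_T(\psi_\kappa,\psi_\kappa)\Big)\frac\kappa2\,d\kappa .$$

*Proof.* Under $\omega_{1,2}=\frac\kappa2e^{\pm x}$ we have $d\omega_1d\omega_2=\frac\kappa2d\kappa\,dx$. This gives the first claim, and also $\|f\|^2\|s\|^2=\int\|\psi_\kappa\|^2\frac\kappa2d\kappa$. Next,
$$|V|^2=a\iint e^{ib(\omega-\omega')}\,s(\omega)f(a\omega')\;\overline{s(\omega')f(a\omega)}\,d\omega\,d\omega' .$$
Substitute $\omega=\frac\kappa2e^{u+v}$ and $\omega'=\frac\kappa2e^{u-v}$. Then
$$a\,d\omega\,d\omega'=\tfrac\kappa2d\kappa\,dv,\qquad b(\omega-\omega')=2\kappa\gamma\sinh v,$$
and hence $|V|^2=\int W^0[\psi_\kappa,\psi_\kappa]\frac\kappa2d\kappa$.

The formula for $\operatorname{Im}(\overline V\partial_bV)$ has the extra factor $\frac12(\omega+\omega')=\frac\kappa2e^u\cosh v$. Moreover $a\,d\mu=\frac2\pi e^{-u}du\,d\gamma$. Together these produce the first term of (8). All the integrals converge absolutely, with bounds uniform on $B_T$. ∎

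## 3 Solving the one variable problem

Fix $\kappa>0$. The potential of the operator $H$ in (3) is even and tends to infinity. We use the following standard facts about such operators.

- $H$ has simple eigenvalues $E_0<E_1<\cdots$, with a real orthonormal eigenbasis $e_n$.
- The eigenfunction $e_n$ has parity $\epsilon_n=(-1)^n$.
- Each $e_n$, and each of its derivatives, decays faster than any exponential.

By the factorization in (3), $E_0=0$ and $e_0$ is a multiple of $e^{-\kappa\cosh x}$.

### 3.1 A commuting observable

Put $Q=T-\sinh^2u$ and $\sigma=2\kappa\sinh v$, and let
$$K=Q_+^{-1/2}\cos(\sigma\sqrt Q)=\sum_{j\ge0}\frac{(-\sigma^2)^j}{(2j)!}\,Q_+^{j-1/2}.$$
Primes on $K$ denote distributional derivatives in $Q$, or equivalently in $T$. Integrating out $\gamma$ in (8) gives
$$q_T(\psi,\chi)=\frac1\pi\iint\Big(\kappa\cosh v\int_0^QK+\cosh u\;K\Big)\psi(u+v)\overline{\chi(u-v)}\,du\,dv .\tag{9}$$
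The $T$ derivative of the kernel in (9) is
$$Y=\kappa\cosh v\;K+\cosh u\;K'.$$
Let $H_+$ and $H_-$ denote $H$ acting in the variables $u+v$ and $u-v$ respectively.

**Lemma 5.** *As distributions in $(T,u,v)$, we have $H_+Y=H_-Y=\mathcal NY$, where*
$$\mathcal N=-T(T+1)\partial_T^2-(3T+2)\partial_T-1+\kappa^2T .$$

*Proof.* Termwise differentiation of the series gives
$$\partial_\sigma^2K=-QK,\quad \sigma\partial_\sigma K=2QK'+K,\quad \partial_\sigma K'=-\tfrac\sigma2K,\quad \sigma^2K=-4QK''-6K'.\tag{10}$$
On functions of $(Q,\sigma)$ we have $\partial_u=-\sinh2u\,\partial_Q$ and $\partial_v=2\kappa\cosh v\,\partial_\sigma$. Write
$$H_+-H_-=\mathcal D-2\kappa\sinh u\sinh v,\qquad \tfrac12(H_++H_-)=\mathcal E-\kappa\cosh u\cosh v,$$
where
$$\mathcal D=-\partial_u\partial_v+\kappa^2\sinh2u\sinh2v,$$
$$\mathcal E=-\tfrac14(\partial_u^2+\partial_v^2)+\tfrac{\kappa^2}2(\cosh2u\cosh2v-1).$$

*The difference.* The third identity in (10) gives $\mathcal DK=0$. Differentiating in $T$ gives $\mathcal DK'=0$. Therefore
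$$\mathcal DY=-\kappa\sinh v\,\partial_uK-\sinh u\,\partial_vK'=2\kappa\sinh u\sinh v\;Y,$$
which says that $H_+Y=H_-Y$.

*The sum.* Put $y=\sinh u$, so that $T=Q+y^2$. We have
$$\partial_u^2K=4y^2(1+y^2)K''-2(1+2y^2)K',$$
$$\partial_v^2K=-(4\kappa^2+\sigma^2)QK+2QK'+K .$$
The potential in $\mathcal E$ equals $\kappa^2y^2+\frac14(1+2y^2)\sigma^2$. Eliminating $\sigma^2K$ by (10), we obtain
$$\mathcal EK=Z,\qquad Z:=-T(T+1)K''-(2T+1)K'+(\kappa^2T-\tfrac14)K .$$
The product rule and (10) now give
$$\begin{aligned}
\mathcal E(\cosh v\,K)&=\cosh v\,\big(Z-\tfrac34K-QK'\big),\\
\mathcal E(\cosh u\,K')&=\cosh u\,\big(\partial_TZ-\tfrac14K'+y^2K''\big),\\
\kappa\cosh u\cosh v\;Y&=\kappa\cosh v\,(1+y^2)K'+\cosh u\,\big(\kappa^2K-QK''-\tfrac32K'\big).
\end{aligned}$$
Consequently
$$\tfrac12(H_++H_-)Y=\kappa\cosh v\,\big[Z-\tfrac34K-(1+T)K'\big]+\cosh u\,\big[\partial_TZ+\tfrac54K'+TK''-\kappa^2K\big].$$
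The first bracket is $\mathcal NK$, and the second is $\mathcal NK'$. ∎

### 3.2 Analysis of the eigenvalues

**Lemma 6.** *If $n\ne l$, then $q_T(e_n,e_l)=0$. The function $d=d_n(T)=1-q_T(e_n,e_n)$ is smooth on $[0,\infty)$, and it decays with its derivatives faster than any power of $T$. With $E=E_n$ and $\epsilon=\epsilon_n$, it satisfies*
$$\big((T+1)(Td')'\big)'+(E-\kappa^2T)\,d'=0,\qquad d(0)=1-\epsilon,\qquad d'(0)=\epsilon E.\tag{11}$$

*Proof.* The product $e_n(u+v)e_l(u-v)$ is a Schwartz function of $(\sinh u,\sinh v)$. Hence $W^0[e_n,e_l]$ and $W^1[e_n,e_l]$ are Schwartz functions of $(\sinh u,\gamma)$. Fourier inversion gives
$$\frac\kappa\pi\iint_{\mathbb R^2}W^1[e_n,e_l]\,du\,d\gamma=\langle e_n,e_l\rangle .$$
It follows that $q_T(e_n,e_l)-\langle e_n,e_l\rangle$ is smooth on $[0,\infty)$ and rapidly decaying, together with its derivatives.

Let $p(T)=\partial_Tq_T(e_n,e_l)$. Pair Lemma 5 with $e_n(u+v)e_l(u-v)$ times a test function of $T$. This is legitimate because $u$ is bounded on the support, and the kernel and its derivatives grow at most exponentially in $v$. By (9) and the symmetry of $H$,
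$$E_np=E_lp=\mathcal Np .$$
If $n\neq l$, then $p=0$, so $q_T(e_n,e_l)$ equals its limit at infinity, which is $0$. If $n=l$, we obtain the equation in (11), since
$$\mathcal Np=-\big((T+1)(Tp)'\big)'+\kappa^2Tp .$$

It remains to find the initial values. Write $W^j=W^j[e_n,e_n]$. At $T=0$ we have $q_0(e_n,e_n)=W^0(0,0)=\epsilon$. Expanding (8) to first order in $T$ gives
$$p(0)=\kappa W^1(0,0)+\tfrac14(\partial_u^2+\partial_\gamma^2)W^0(0,0).$$
By parity and an integration by parts, this equals
$$\epsilon\int\big(\kappa\cosh x\;e_n^2-e_n'^2-\kappa^2\sinh^2x\;e_n^2\big)dx=-\epsilon E .\qquad∎$$

The next lemma takes the place of the Laguerre inequality behind Flandrin's theorem. We prove it by a quadratic identity, a classical tool for third order equations (see [2]).

**Lemma 7.** *We have $d_0\equiv0$, and $d_n(T)>0$ for all $n\ge1$ and $T>0$.*

*Proof.* For $n=0$, the function $z=Td_0'$ solves $((T+1)z')'=\kappa^2z$ with $z(0)=z'(0)=0$. So $z\equiv0$, and $d_0\equiv d_0(0)=0$.

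Let $n\geq1$, so that $E>0$. Define $T_*>0$ and $\delta>0$ by
$$\kappa^2(3T_*^2+4T_*)=E+1,\qquad \delta=3T_*^2+2T_* .$$
With $w=T+\delta$, put
$$F=w(T+1)\,d\,(Td')'-\tfrac12wT(T+1)\,d'^2-T(T+1)\,dd'+\tfrac12\big[w(E-\kappa^2T)+T\big]d^2 .$$
Differentiate and use (11). The terms in $dd'$, $dd''$ and $d'd''$ cancel, leaving
$$\begin{aligned}
2F'&=(\delta-2T-3T^2)\,d'^2+\big(E+1-\kappa^2(2T+\delta)\big)d^2\\
&=(T_*-T)\big[(3T+3T_*+2)\,d'^2+2\kappa^2d^2\big].
\end{aligned}$$

The function $d'$ solves a linear second order equation that is regular on $(0,\infty)$, and $d'(0)\ne0$. Thus $d'$ vanishes on no interval. So $F$ is strictly increasing on $[0,T_*]$ and strictly decreasing on $[T_*,\infty)$.

By Lemma 6, $F(T)\to0$ as $T\to\infty$. At the other end,
$$F(0)=\delta\,d(0)\big(d'(0)+\tfrac E2d(0)\big)=\tfrac12\delta E(1-\epsilon)(1+\epsilon)=0 .$$
Hence $F>0$ on $(0,\infty)$.

At a zero of $d$ we would have $F=-\frac12wT(T+1)d'^2\le0$. So $d$ has no zero in $(0,\infty)$. Finally, $d$ is positive for small $T>0$, because either $d(0)=2$, or $d(0)=0$ and $d'(0)=E$. ∎

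**Proposition 8.** *Let $T>0$ and $\|\psi\|_*<\infty$. Then $q_T(\psi,\psi)\le\|\psi\|^2$. Equality forces $\psi$ to be a multiple of $e^{-\kappa\cosh x}$.*

*Proof.* Let $\psi$ be a finite combination of eigenfunctions. By Lemmas 6 and 7, for each $n$,
$$\|\psi\|^2-q_T(\psi,\psi)=\sum_ld_l(T)|\langle\psi,e_l\rangle|^2\ \ge\ d_n(T)|\langle\psi,e_n\rangle|^2 .$$
Such combinations are dense in the form domain of $H$. This domain contains $C_c^\infty(\mathbb R)$, and its norm controls $\|\cdot\|_*$. By continuity, the inequality between the two outer terms holds whenever $\|\psi\|_*<\infty$. Since $d_n(T)>0$ for $n\ge1$, both claims follow. ∎

### 3.3 Proof of Theorem 2

Lemma 4 and Proposition 8 give
$$S_T(f,s)\le\|f\|^2\|s\|^2\tag{12}$$
whenever $s,f,\omega f\in\mathcal H$.

Suppose that equality holds in (12) with $f,s\ne0$. Then almost every $\psi_\kappa$ is a multiple of $e^{-\kappa\cosh x}$. Since $\kappa\cosh x=\omega_1+\omega_2$, this means that
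$$s(\omega_1)f(\omega_2)=C(\omega_1\omega_2)\,e^{-\omega_1-\omega_2}\quad\text{a.e.}$$
for some function $C$. Put $\tilde s(x)=e^{e^x}s(e^x)$, and define $\tilde f$ in the same way. These functions are locally integrable, and $\tilde s(x_1)\tilde f(x_2)$ depends only on $x_1+x_2$. Thus $\tilde s'\otimes\tilde f=\tilde s\otimes\tilde f'$ as distributions. It follows that $\tilde s'=\lambda\tilde s$ and $\tilde f'=\lambda\tilde f$ with the same $\lambda\in\mathbb C$. So $s$ and $f$ are multiples of $k_\lambda$, and square integrability gives $\operatorname{Re}\lambda>-\frac12$.

Now let $f,s\in\mathcal H$ be arbitrary. For $c>1$ we have $\omega f_c\in\mathcal H$, so (7) and (12) give
$$\int_{B_T}|V_f[s]|^2d\mu\le2\|s\|^2\int_1^{1+T}L_f(2c-2)\,dc=\|s\|^2\int_0^{2T}L_f(t)\,dt .$$
This is (5).

If equality holds and $f,s\neq0$, then the pair $(f_c,s)$ gives equality in (12) for some $c>1$. Hence $s$ and $f_c$ are multiples of one $k_\lambda$. So is $f(\omega)=\sqrt c\,e^{(c-1)\omega}f_c(c\omega)$. The converse was checked in (6). ∎

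## 4 Klauder wavelets as sparsifying windows

### 4.1 Blurring of sparse signals

In the model of [10], a sparse signal is $\sum_jc_j\pi(g_j)f$, and its transform is $\sum_jc_jV_f[f](g_j^{-1}\,\cdot\,)$. The peaks interfere through the energy that each atom deposits outside a disc about its position. We can now bound this energy from below, for every window.

**Corollary 9.** *Let $f\neq0$ be admissible, let $\|s\|=1$, and let $B$ be a disc of measure $m$. With $\nu_f=\|f\|^2/C_f$,*
$$\int_{G\setminus B}|V_f[s]|^2d\mu\ \ge\ \int_0^\infty|f(\omega)|^2\,\frac{e^{-m\omega}}\omega\,d\omega\ >\ C_f\,e^{-\nu_fm}.\tag{13}$$
*The first inequality has the equality cases of Theorem 2. For each fixed value of $\nu_fm$, the factor $e^{-\nu_fm}$ cannot be increased.*

*Proof.* The first inequality is (1) minus (5). The second is Jensen's inequality for the probability measure $|f|^2d\omega/(C_f\omega)$, whose mean is $\nu_f$.

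By (6), a matched Klauder pair with $\alpha>1$ leaves the fraction $\big(1+\frac{\nu_fm}{\alpha-1}\big)^{1-\alpha}$ of its energy outside the disc. This tends to $e^{-\nu_fm}$ as $\alpha\to\infty$. ∎

The factor $e^{-\nu_fm}$ is the tail of the Gaussian STFT when area is measured by $\nu_f\mu$. Thus every wavelet has a strictly larger tail outside every disc than the Gaussian STFT has.

**Corollary 10.** *Let $f,s\in\mathcal H$ be nonzero, with $f/\omega\in\mathcal H$. Then*
$$\int_G(\cosh\rho-1)\,|V_f[s]|^2d\mu\ \ge\ \|s\|^2\,\|f/\omega\|^2 .$$
*Equality holds if and only if $f$ and $s$ are multiples of the same $k_\lambda$, with $\operatorname{Re}\lambda>\frac12$.*

*Proof.* By (4), $\cosh\rho-1=2\tau$ is the measure of the disc $B_\tau$. Integrate the first inequality of (13), for $B=B_{m/2}$, over $0<m<\infty$. Equality requires equality for almost every $m$, so Theorem 2 applies. The condition on $\lambda$ is equivalent to $k_\lambda/\omega\in\mathcal H$. ∎

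For $s=f$, this is a sharp uncertainty principle for the hyperbolic variance of the reproducing kernel.

### 4.2 Extensions

**Signals in $L^2(\mathbb R)$.** Inequality (2) holds for windows and signals with both positive and negative frequencies, such as real wavelets. The integral is then over $\mathbb R$, with $|\omega|$ in place of $\omega$.

To see this, split $V_f[s]$ into its positive and negative frequency parts. The reflection $b\mapsto-b$ maps discs to discs of the same measure, so Theorem 2 bounds each part. Then apply the triangle inequality and the Cauchy–Schwarz inequality.

**Higher moments.** The next two statements use a standard product argument, which goes back at least to Burbea [3].

**Proposition 11.** *For every integer $n\geq1$ and every disc $B$ of measure $m$,*
$$\int_B|V_f[s]|^{2n}d\mu\le\|s\|^{2n}\int_0^mL_f(t)^n\,dt .$$
*The pairs in Theorem 2 give equality.*

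*Proof.* Let $n\geq2$. For $\theta$ in the simplex $\{\theta_j>0,\ \sum\theta_j=1\}$, with measure $d\theta_1\cdots d\theta_{n-1}$, put
$$s_\theta(\omega)=\omega^{(n-1)/2}\prod_js(\theta_j\omega),$$
and define $f_\theta$ in the same way. A change of variables gives
$$V_f[s]^n=\int V_{f_\theta}[s_\theta]\,d\theta,\qquad\int\|s_\theta\|^2d\theta=\|s\|^{2n},\qquad\int L_{f_\theta}\,d\theta=L_f^n .$$
Apply Minkowski's inequality, Theorem 2 and the Cauchy–Schwarz inequality. Equality follows from (6). ∎

**The Shearlet transform.** Here we prove only a weaker statement, with smooth radial weights in place of discs. On $\mathcal O=(0,\infty)\times\mathbb R$ let $h_{r,a}\xi=(a\xi_1,\sqrt a(\xi_2+r\xi_1))$. For $f,s\in L^2(\mathcal O)$ define
$$V_f[s](b,r,a)=a^{3/4}\int_{\mathcal O}s(\xi)\overline{f(h_{r,a}\xi)}e^{ib\cdot\xi}d\xi,\qquad d\mu=\frac{db\,dr\,da}{4\pi^2a^3}.$$
Then $\int|V_f[s]|^2d\mu=\|s\|^2\|f/\xi_1\|^2$. Put $L_f(t)=\int|f|^2e^{-t\xi_1}d\xi$.

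For $\beta>0$, let $\varphi_\beta$ be the normalization of $\xi_1^{\beta/2-3/4}e^{-\xi_1-\xi_2^2/\xi_1}$. A Gaussian integral gives $L_{\varphi_\beta}(t)=(1+t/2)^{-\beta}$ and $|V_{\varphi_\beta}[\varphi_\beta]|^2=(1+\tau)^{-\beta}$, where now
$$1+\tau=\frac{(1+a+r^2/2+b_2^2/8)^2+(b_1-rb_2/2)^2}{4a}.$$

**Proposition 12.** *For all $\beta>0$ and $f,s\in L^2(\mathcal O)$,*
$$\int(1+\tau)^{-\beta}|V_f[s]|^2d\mu\le\|s\|^2\int_0^\infty t\,(1+t/2)^{-\beta}L_f(t)\,dt .$$
*Equality holds for $f=s=\varphi_\alpha$ whenever $\alpha+\beta>2$.*

*Proof.* For $\zeta\in\mathcal O$, let $h_\zeta$ be the unique matrix $h_{r,a}$ that maps $(1,0)$ to $\zeta$. Its determinant is $\zeta_1^{3/2}$. For $\theta\in(0,1)\times\mathbb R$ put
$$s_\theta(\zeta)=\zeta_1^{3/4}\,s(h_\zeta\theta)\,\varphi_\beta(\zeta-h_\zeta\theta),$$
and define $f_\theta$ in the same way. Since $h_{h\zeta}=hh_\zeta$, a change of variables gives
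$$V_f[s]\,V_{\varphi_\beta}[\varphi_\beta]=\int V_{f_\theta}[s_\theta]\,d\theta .$$
By the Minkowski and Cauchy–Schwarz inequalities, the squared $L^2(\mu)$ norm of this function is at most
$$\int\|s_\theta\|^2d\theta\int\|f_\theta/\zeta_1\|^2d\theta=\|s\|^2\iint\frac{|f(\xi)|^2|\varphi_\beta(\xi')|^2}{(\xi_1+\xi_1')^2}\,d\xi\,d\xi' .$$
This is the stated bound, because $x^{-2}=\int_0^\infty te^{-tx}dt$. If $f=s=\varphi_\alpha$, every $f_\theta=s_\theta$ is a positive multiple of $\varphi_{\alpha+\beta}$, so both inequalities are equalities. ∎

### 4.3 Scope of the results

Theorem 2 concerns discs. Some restriction on the shape is to be expected, since the corresponding statement for arbitrary sets already fails for the STFT [13]. We measure spread by the hyperbolic distance, so we do not identify the minimizers of the coordinate based functionals in [9, 10]. We do not know whether Proposition 11 holds for non-integer $n>1$, or whether Theorem 2 holds for the balls $\{\tau\le T\}$ of the Shearlet group.
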